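\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{lem}{Lemma}[section]
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\res}[1]{{\downarrow_{#1}}}
\newcommand{\ind}[1]{{\uparrow^{#1}}}

\title{Algebraic Modules and Irreducible Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent A $KG$-module is algebraic if only finitely many indecomposable modules occur as summands of its tensor powers. Craven showed that a component of the stable Auslander--Reiten quiver of complexity at least 3 carries at most one algebraic module, which must be at the end. In this article we give a short proof, based on the observation that an irreducible map splits when tensored with a suitable Carlson module. The proof uses no subgroups, works over any field, and yields the tree class of the component instead of assuming it.

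\section{Introduction}

Let $G$ be a finite group and $K$ a field of characteristic $p$. Alperin \cite{alperin} called a finite-dimensional $KG$-module $M$ \emph{algebraic} if it is a root of a non-zero integer polynomial in the Green ring. Equivalently, the indecomposable summands of the modules $M^{\otimes k}$ fall into finitely many isomorphism classes \cite[Section II.5]{feit}; this is the form that we shall use. Our purpose is to simplify the proof of the main theorem of \cite{craven}, which locates such modules on the stable Auslander--Reiten quiver $\Gamma_s(KG)$.

\begin{thma}[Craven]\label{main} Let $\Gamma$ be a component of $\Gamma_s(KG)$ whose modules have complexity at least 3. Then $\Gamma$ has tree class $A_\infty$. At most one module on $\Gamma$ is algebraic, and if there is one then it lies at the end of $\Gamma$.
\end{thma}

The uniqueness depends on another result from \cite{craven}, which will be a special case of one of our lemmas.

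\begin{thma}[Craven]\label{heller} A non-periodic module $M$ has at most one algebraic Heller translate $\Omega^i(M)$, $i\in\Z$.
\end{thma}

Craven takes the tree class from Erdmann's theorem on wild blocks \cite{erdmann}, and uses the Alperin--Evens theorem \cite{alperinevens} to find a subgroup on which the almost-split sequences split but the modules stay non-periodic. He then computes the non-periodic part of the restriction of every module on $\Gamma$. Finally he applies Theorem \ref{heller}, which he derives using results of Benson--Carlson \cite{bensoncarlson} and Auslander--Carlson \cite{auslandercarlson}.

We need none of these four theorems, nor the computation. The inputs are the basic theory of almost-split sequences and the finite generation of cohomology. Given a module $L$ on $\Gamma$, we find a module $T$ such that each irreducible map in the mesh ending at $L$ becomes a split monomorphism or a split epimorphism after tensoring with $T$. Counting summands then gives the tree class. If $L$ is not at the end, its smaller neighbour $D$ gives a non-periodic common summand $D\otimes T$ of $L\otimes T$ and $\Omega^2(L)\otimes T$, and a pigeonhole argument shows that $L$ is not algebraic.

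Several of the ideas are borrowed. The plan of exhibiting two Heller translates of one non-periodic module is Craven's. The modules $T$ are those of Carlson \cite{carlson}, and the splitting of almost-split sequences under tensor products was studied in \cite{auslandercarlson}. Additive functions were used to find tree classes for group algebras by Webb \cite{webb}; see Farnsteiner \cite{farnsteiner} for group schemes. Testing an irreducible map against maps into its cokernel goes back to Auslander and Reiten \cite[Section V.5]{ars}, and arguments of this kind are applied to the shapes of components in \cite{erdmann} and \cite{kernerzacharia}. The step for which we know no earlier reference is Lemma \ref{split}, where the test map is a cohomology class.

Craven obtains Theorem \ref{main} from a criterion that also covers some components of complexity 2. We do not need it, but we include a proof for completeness.

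\begin{thma}[Craven]\label{subgroup} Let $M$ be an algebraic module on a component $\Gamma$ of tree class $A_\infty$. Suppose that some subgroup $Q$ contains no vertex of $M$, and that $M\res Q$ is non-periodic. Then $M$ is at the end of $\Gamma$, and is the only algebraic module on $\Gamma$.
\end{thma}

In \cite{craven} this is stated for wild blocks, the tree class again coming from \cite{erdmann}. The proof there assumes that $Q$ contains no vertex of any module on $\Gamma$; we show that this follows from the hypothesis on $M$.

Section 2 collects standard facts. Section 3 contains the pigeonhole argument and Theorem \ref{heller}, and Theorem \ref{main} is proved in Section 4. The last section deals with Theorem \ref{subgroup}.

\section{Preliminaries}

We work in the stable module category. Thus projective summands are ignored, which does not affect algebraicity, and $\Omega(X)\otimes Y\cong\Omega(X\otimes Y)$. We write $X\mid Y$ if $X$ is isomorphic to a summand of $Y$. The coevaluation and evaluation maps $X\to X\otimes X^*\otimes X\to X$ compose to the identity, so $X\mid X\otimes X^*\otimes X$. Summands, direct sums and tensor products of algebraic modules are clearly algebraic.

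A module $X$ is \emph{periodic} if $\Omega^n(X)\cong X$ for some $n>0$. This holds if and only if all its indecomposable summands are periodic, and it implies that $X\otimes Y$ is periodic for every $Y$. Let $S$ be the sum of the simple modules, and put $e_n(X)=\dim\Ext^n_{KG}(X,S)$. The \emph{complexity} of $X$ is the least $c\geq 0$ with $e_n(X)=O(n^{c-1})$.

Write $\tau=\Omega^2$. For indecomposable $X\neq 0$, the almost-split sequence ending at $X$ gives a triangle
\[ \tau X\to E_X\to X\to\Omega(X).\]
If $D$ is a non-zero summand of $E_X$, possibly $E_X$ itself, then the components $\tau X\to D$ and $D\to X$ are \emph{irreducible}. That is, they are neither split monomorphisms nor split epimorphisms, and whenever one of them factors as $\beta\alpha$, either $\alpha$ is a split monomorphism or $\beta$ is a split epimorphism (see \cite[Sections V.5 and X.1]{ars}). For the definition of tree class we refer to \cite[Section 4.15]{benson1}. On a component of tree class $A_\infty$, the modules at the \emph{end} are those with $E_X$ indecomposable, and they form a single $\tau$-orbit.

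Let $H$ be the even-degree part of $H^*(G,K)$. An element $\zeta$ of degree $d$ is a map $\Omega^d(K)\to K$, and tensoring gives natural maps $\Omega^d(X)\to X$. We denote all of these, and their translates, by $\zeta$. We say that $\zeta$ \emph{kills} $X$ if this map is zero, and is \emph{nilpotent on} $X$ if some power of $\zeta$ kills $X$. For a map $f$, we write $\zeta f$ for its composite with $\zeta$ on either side. For $d>0$, define $T_\zeta$ by the triangle
\[ \Omega^d(K)\xrightarrow{\zeta}K\to T_\zeta\to\Omega^{d-1}(K);\]
up to a Heller translate, this is Carlson's module $L_\zeta$. The next two lemmas are well known.

\begin{lem}\label{carlson} Let $\zeta\in H$ be homogeneous of degree $d>0$.
\begin{enumerate}
\item If $X\to Y\xrightarrow{g}Z\xrightarrow{h}\Omega^{-1}(X)$ is a triangle with $\zeta g=0$ and $\zeta h=0$, then $\zeta^2$ kills $Z$. In particular, if $\zeta$ is nilpotent on two terms of a triangle then it is nilpotent on the third.
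\item For every module $X$, the element $\zeta^2$ kills $X\otimes T_\zeta$.
\item If $X$ has complexity at least 3, then $X\otimes T_\zeta$ is non-periodic.
\end{enumerate}
\end{lem}
\begin{proof} (i) As $\zeta h=0$, the map $\zeta\colon\Omega^d(Z)\to Z$ factors through $g$. As $\zeta g=0$, its product with $\zeta$ is zero.

(ii) Apply (i) to the triangle $\Omega^d(X)\xrightarrow{\zeta}X\to X\otimes T_\zeta\to\Omega^{d-1}(X)$, remembering that consecutive maps in a triangle compose to zero.

(iii) The same triangle gives $e_{n+d}(X)\leq e_n(X)+e_{n+1}(X\otimes T_\zeta)$ for $n>0$. If $X\otimes T_\zeta$ were periodic then the last term would be bounded, whence $e_n(X)=O(n)$.
\end{proof}

\begin{lem}\label{choose} Given finitely many non-projective modules $C_j$, there is a homogeneous $\zeta\in H$ of positive degree that is nilpotent on none of them.
\end{lem}
\begin{proof} By Evens's theorem \cite{evens}, $H$ is a finitely generated $K$-algebra and $\Ext^*_{KG}(C_j,S)$ is a finitely generated $H$-module. This module is infinite-dimensional, since $C_j$ is not projective. Its annihilator therefore lies in a homogeneous prime $\mathfrak p_j$ not containing the ideal $H^{>0}$. By homogeneous prime avoidance, some homogeneous $\zeta\in H^{>0}$ lies in none of the $\mathfrak p_j$.
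\end{proof}

\section{Algebraicity and the Heller Operator}

Algebraicity enters the proof of Theorem \ref{main} only through the following lemma. Note that $N$ and $T$ are arbitrary modules.

\begin{lem}\label{pigeon} Let $M$ be algebraic and let $n\neq 0$. If $N\otimes T$ and $\Omega^n(N)\otimes T$ are each summands of $M\otimes T$, then $N\otimes T$ is periodic.
\end{lem}
\begin{proof} Put $Y_k=N^{\otimes k}\otimes T$. Replacing the tensor factors by $M$ one at a time, we see that $Y_k$ and $\Omega^{nk}(Y_k)\cong\Omega^n(N)^{\otimes k}\otimes T$ are each summands of $M^{\otimes k}\otimes T$. Since $M$ is algebraic, the indecomposable summands of all the modules $M^{\otimes k}\otimes T$ come from one finite set. A non-periodic member of this set has $\Omega^i$-translate in the set for only finitely many $i$. Hence, for large $k$, every indecomposable summand of $Y_k$ is periodic. Iterating $N\mid N\otimes N^*\otimes N$ gives $N\otimes T\mid Y_k\otimes(N^*)^{\otimes(k-1)}$, so $N\otimes T$ is periodic.
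\end{proof}

Theorem \ref{heller} is the case $T=K$: if $N$ and $\Omega^n(N)$ are both algebraic with $n\neq 0$, take $M$ to be their direct sum.

\section{Irreducible Maps and the Auslander--Reiten Quiver}

We begin with the splitting lemma.

\begin{lem}\label{split} Let $A\xrightarrow{f}B\xrightarrow{g}C\xrightarrow{h}\Omega^{-1}(A)$ be a triangle with $f$ irreducible. If $\zeta\in H$ is homogeneous of positive degree and not nilpotent on $C$, then $f\otimes T_\zeta$ is a split monomorphism or a split epimorphism.
\end{lem}
\begin{proof} Put $\eta=\zeta^2$, and let $e$ be its degree. By Lemma \ref{carlson}(i), $\eta g$ and $\eta h$ are not both zero. If $\eta h\neq 0$, complete it to a triangle, and then to a map of triangles:
\[\begin{array}{ccccccc}
A&\xrightarrow{\ \alpha\ }&B'&\longrightarrow&\Omega^e(C)&\xrightarrow{\ \eta h\ }&\Omega^{-1}(A)\\[2pt]
\|&&\downarrow{\scriptstyle\beta}&&\downarrow{\scriptstyle\eta}&&\|\\
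A&\xrightarrow{\ f\ }&B&\xrightarrow{\ g\ }&C&\xrightarrow{\ h\ }&\Omega^{-1}(A).
\end{array}\]
Since $\eta h\neq 0$, the map $\alpha$ is not a split monomorphism. Thus $\beta$ is a split epimorphism, and so $g$ factors through $\eta$. By Lemma \ref{carlson}(ii), $g\otimes T_\zeta=0$, which says that $f\otimes T_\zeta$ is a split epimorphism.

The case $\eta g\neq 0$ is dual. The triangle $B'\xrightarrow{\beta}B\xrightarrow{\eta g}\Omega^{-e}(C)\xrightarrow{h'}\Omega^{-1}(B')$ gives a factorization $f=\beta\alpha$ with $\Omega^{-1}(\alpha)h=h'\eta$. Now $\beta$ is not a split epimorphism, so $\alpha$ is a split monomorphism and $h$ factors through $\eta$. Hence $h\otimes T_\zeta=0$, and $f\otimes T_\zeta$ is a split monomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Let $L$ be any module on $\Gamma$. Since $L\not\cong\Omega(L)$, we have $E_L\neq 0$. Write $E_L=D_1\oplus\dots\oplus D_r$ with the $D_i$ indecomposable, and let
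\[ a_i\colon\tau L\to D_i,\qquad b_i\colon D_i\to L\]
be the irreducible maps. These are not isomorphisms, so their cones are non-projective. By Lemma \ref{choose} there is a $\zeta$ that is nilpotent neither on $L$ nor on any of these cones. Put $T=T_\zeta$. By Lemma \ref{split}, each $a_i\otimes T$ and each $b_i\otimes T$ is a split monomorphism or a split epimorphism.

Let $\ell(X)$ be the number of non-projective indecomposable summands of $X\otimes T$, counted with multiplicity. Then $\ell(\Omega(X))=\ell(X)$. For $X$ on $\Gamma$, the module $X\otimes T$ is non-periodic by Lemma \ref{carlson}(iii); in particular $\ell(X)>0$.

\medskip\noindent\emph{Step 1: for all $X$ on $\Gamma$ we have $E_X\otimes T\cong(X\oplus\tau X)\otimes T$, and so $\ell(E_X)=2\ell(X)$.}

If $\zeta$ were nilpotent on $X$, then by Lemma \ref{carlson}(i) it would be nilpotent on $E_X$ and $E_{\tau^{-1}X}$, hence on all neighbours of $X$, and eventually on $L$. Therefore Lemma \ref{split} applies to $E_X\to X$, whose cone is $\Omega(X)$. If this map became a split monomorphism after tensoring with $T$, then $\ell(X)=\ell(E_X)+\ell(\Omega(X))$, contradicting $\ell(E_X)>0$. So it becomes a split epimorphism, as needed.

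\medskip\noindent\emph{Step 2: after renumbering, $\ell(D_1)>\ell(L)$ and $\ell(D_2)+\dots+\ell(D_r)<\ell(L)$.}

As $L\otimes T$ is non-periodic, its finite set of indecomposable summands is not closed under $\tau$. Thus some indecomposable summand $Z$ of $\tau L\otimes T$ is not a summand of $L\otimes T$. By Step 1 we may assume that $Z\mid D_1\otimes T$. Then $b_1\otimes T$ is not a split monomorphism, so it is a split epimorphism with non-zero kernel. This is the first inequality, and the second follows from $\ell(E_L)=2\ell(L)$.

\medskip\noindent\emph{Step 3: $\Gamma$ has tree class $A_\infty$.}

Since $\tau L\mid E_{D_i}$, Step 1 gives $\ell(D_i)\geq\ell(L)/2$ for all $i$. By Step 2, therefore, $r\leq 2$, and if $r=2$ then $D_1\not\cong D_2$. As $L$ was arbitrary, the tree of $\Gamma$ is a path with trivial valuations: it is $A_n$, $A_\infty^\infty$ or $A_\infty$. By Step 1 the values of $\ell$ along this path form an arithmetic progression, provided that we give the value $0$ to the missing neighbour of an end vertex. On $A_n$ such a progression is zero. On $A_\infty^\infty$ it is constant, being positive, and this contradicts Step 2. Only $A_\infty$ remains.

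\medskip\noindent\emph{Step 4: if $L$ is not at the end of $\Gamma$, then $L$ is not algebraic.}

Here $r=2$, and $\ell(D_2)<\ell(L)=\ell(\tau L)$. Hence $b_2\otimes T$ must be a split monomorphism and $a_2\otimes T$ a split epimorphism. Thus $D_2\otimes T$ and $\Omega^{-2}(D_2)\otimes T$ are each summands of $L\otimes T$. Since $D_2\otimes T$ is non-periodic, Lemma \ref{pigeon} shows that $L$ is not algebraic.

\medskip Finally, the modules at the end of $\Gamma$ are Heller translates of one non-periodic module, so at most one of them is algebraic by Theorem \ref{heller}.
\end{proof}

A reader who is content to quote the tree class from \cite{erdmann} may omit Steps 2 and 3. On $A_\infty$ the function $\ell$ is strictly increasing by Step 1, and this is all that Step 4 requires.

\section{Restriction to a Subgroup}

This section concerns Theorem \ref{subgroup} only, and we adopt its hypotheses. Since $M$ is non-periodic, so is every module on $\Gamma$. Let $P$ be the permutation module on the cosets of $Q$. It is algebraic by Mackey's formula, and $X\otimes P\cong X\res Q\ind G$. If $X$ is indecomposable and not $Q$-projective, then the almost-split sequence ending at $X$ splits on restriction to $Q$ \cite[Proposition 4.12.10]{benson1}, and so
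\begin{equation}\label{mesh} E_X\otimes P\cong(X\oplus\tau X)\otimes P.\end{equation}
Recall that a path $N_k\to\dots\to N_0$ on $\Gamma$ is \emph{sectional} if $N_{i+1}\not\cong\tau N_{i-1}$ for $0<i<k$. Given such a path and a non-periodic indecomposable module $Z$, define finite sets
\[ S_i=\{n\in\Z:\tau^nZ\text{ is a summand of }N_i\otimes P\}.\]
In place of Craven's computation of the restrictions, we follow only the extreme elements of these sets.

\begin{lem}\label{widen} Suppose that $k\geq 1$ and that none of $N_1,\dots,N_{k-1}$ is $Q$-projective. If $S_0$ and $S_1$ are non-empty, with $\min S_1\leq\min S_0$ and $\max S_1>\max S_0$, then $N_k$ is not algebraic.
\end{lem}
\begin{proof} For $0<i<k$ we have $E_{N_i}\cong N_{i+1}\oplus\tau N_{i-1}$, so (\ref{mesh}) gives
\[ S_{i+1}\cup(S_{i-1}+1)=S_i\cup(S_i+1).\]
If $\min S_i\leq\min S_{i-1}$ and $\max S_i>\max S_{i-1}$, then neither $\min S_i$ nor $\max S_i+1$ lies in $S_{i-1}+1$. They are therefore the least and greatest elements of $S_{i+1}$, and the two inequalities persist. By induction $\min S_k<\max S_k$. Thus two different translates of $Z$ are summands of $N_k\otimes P$, which by Theorem \ref{heller} cannot be algebraic. Hence neither is $N_k$.
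\end{proof}

\begin{proof}[Proof of Theorem \ref{subgroup}] Suppose first that some module on $\Gamma$ is $Q$-projective. The same then holds for its whole $\tau$-orbit, so there is a sectional path $M=N_k\to\dots\to N_0$, with $k\geq 1$, on which only $N_0$ is $Q$-projective. Take $Z=N_0$. Then $0\in S_0$, and Lemma \ref{pigeon}, with $(P,K,Z)$ in place of $(M,N,T)$, shows that $S_0=\{0\}$.

As $Z$ and $\tau Z$ are $Q$-projective, the irreducible maps $N_1\to Z$ and $\tau Z\to N_1$ factor through the canonical maps $N_1\to N_1\otimes P$ and $N_1\otimes P\to N_1$ respectively. Neither canonical map splits, because $N_1$ is not $Q$-projective. By irreducibility, $Z$ and $\tau Z$ are summands of $N_1\otimes P$; that is, $0,1\in S_1$. Lemma \ref{widen} now contradicts the algebraicity of $M$.

Hence (\ref{mesh}) holds throughout $\Gamma$. Let $N$ be a module that is not at the end, and take a sectional path $N=N_k\to\dots\to N_0$ with $N_0$ at the end. If $N_0\otimes P$ were periodic, then by (\ref{mesh}) and connectedness so would be $M\otimes P$, and with it the summand $M\res Q$ of its restriction to $Q$. So $N_0\otimes P$ has a non-periodic indecomposable summand $Z$. Since $E_{N_0}\cong N_1$, we have $S_1=S_0\cup(S_0+1)$, and $N$ is not algebraic by Lemma \ref{widen}. Thus $M$ is at the end, and Theorem \ref{heller} gives the uniqueness.
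\end{proof}

\end{document}
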